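\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Planar Graphs of Odd-Girth 17 with Homomorphisms to the 9-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jaeger--Zhang conjecture predicts that odd-girth $4k+1$ forces a planar graph to map to $C_{2k+1}$. For $C_9$, Cranston, Li, Wang, and Wei showed that odd-girth $23$ is enough. Naserasr, building on work of Jafari, recently lowered this to $19$, and to $4k+3$ in general. We reach the conjectured value ($17$ for $C_9$, and $4k+1$ in general) for all planar graphs in which any two $(4k+1)$-cycles either intersect or lie at distance at least $8k+6$. The number of such cycles is unrestricted, and one of them may be precolored. The value $4k+1$ is optimal even for graphs in which any two cycles intersect. The full conjecture remains open. Our proof changes the edge lengths slightly, finds a real flow in the dual graph, and removes the resulting error by a parity argument.
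\end{abstract}

\textbf{Keywords.} homomorphism, modular orientation, precoloring extension.

\section{Introduction}

\subsection{Homomorphisms to odd cycles}

We say that $G$ \emph{maps} to $H$ if there is a \emph{homomorphism} from $G$ to $H$, that is, a function $V(G)\to V(H)$ sending edges to edges. The \emph{odd-girth} of $G$ is the least length of an odd cycle in $G$. Throughout, $k$ is a positive integer. The following conjecture grew out of Jaeger's work on circular flows~\cite{J88}. For $k=1$ it is Gr\"otzsch's theorem.

\begin{conjecture}[Jaeger--Zhang]\label{conj}
If $G$ is planar and has odd-girth at least $4k+1$, then $G$ maps to $C_{2k+1}$.
\end{conjecture}

Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} proved the conclusion for odd-girth at least $6k+1$. Their bound was lowered to $11$ for $C_5$ in~\cite{DP,CL}, and to $17$ for $C_7$ in~\cite{CL,PS}. For $C_9$, Cranston, Li, Wang, and Wei~\cite{CLWW} lowered it to $23$. In 2026, Jafari~\cite{Jaf} used a method of Alon, Buci\'c, and Davies~\cite{ABD} to show that every $(4k+2)$-edge-connected graph has a modular $(2k+1)$-orientation. Naserasr~\cite{Nas} extended this to odd cuts and deduced that planar graphs of odd-girth at least $4k+3$ map to $C_{2k+1}$. So the best known bound for $C_9$ is $19$, and what remains of Conjecture~\ref{conj} is to allow cycles of length exactly $4k+1$.

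We allow arbitrarily many such cycles, overlapping in any way, provided that two \emph{disjoint} ones are never close together. Here two cycles \emph{intersect} if they share a vertex, and their \emph{distance} is the least length of a path joining them.

\begin{theorem}\label{thm:nine}
Let $G$ be a planar graph of odd-girth at least $17$. If any two $17$-cycles of $G$ either intersect or are at distance at least $38$, then $G$ maps to $C_9$.
\end{theorem}

This is the case $k=4$ of the next theorem, which also lets us precolor a cycle.

\begin{theorem}\label{thm:general}
Let $G$ be a planar graph of odd-girth at least $4k+1$ in which any two $(4k+1)$-cycles either intersect or are at distance at least $8k+6$. Then $G$ maps to $C_{2k+1}$. Moreover, for every $(4k+1)$-cycle $K$ of $G$, every homomorphism from $K$ to $C_{2k+1}$ extends to $G$.
\end{theorem}

When $G$ has no $(4k+1)$-cycle, we recover Naserasr's bound $4k+3$. The odd-girth in Theorem~\ref{thm:general} cannot be lowered, as the usual example for Conjecture~\ref{conj} shows (see~\cite{CLWW}). Join a vertex $v$ to each vertex of a $(4k-1)$-cycle, the rim, by internally disjoint paths of length $2k-1$. The odd-girth is $4k-1$. No rim vertex can have the same image as $v$, so a homomorphism to $C_{2k+1}$ would send the odd rim into a path, which is impossible. In this graph \emph{any two cycles intersect}. In particular, $17$ is the exact threshold in Theorem~\ref{thm:nine}.

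We derive Theorem~\ref{thm:general} from the following result, which also permits many disjoint $(4k+1)$-cycles to lie close together.

\begin{theorem}\label{thm:classes}
Let $t\in\{1,2\}$, and let $G$ be a planar graph of odd-girth at least $4k+1$. Suppose that the $(4k+1)$-cycles of $G$ are divided into classes $\mathcal C_0,\mathcal C_1,\dots,\mathcal C_s$, possibly empty, such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item cycles in different classes are at distance at least $t(4k+3)$;
\item if $\mathcal C_0\neq\emptyset$, then some $K\in\mathcal C_0$ intersects every cycle of $\mathcal C_0$;
\item for each $i\ge1$, some set of at most $t$ vertices meets every cycle of $\mathcal C_i$.
\end{enumerate}
Then $G$ maps to $C_{2k+1}$. If $\mathcal C_0\ne\emptyset$, then every homomorphism from $K$ to $C_{2k+1}$ extends to $G$.
\end{theorem}

For instance, Conjecture~\ref{conj} holds for $G$ if the $(4k+1)$-cycles can all be destroyed by deleting two vertices, or by deleting the vertex set of one of them. Precoloring also lets us paste graphs together, by coloring the pieces one at a time.

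\begin{corollary}\label{cor:paste}
Let $G=G_1\cup\dots\cup G_m$, where each $G_i$ satisfies the hypotheses of Theorem~\ref{thm:general}. If $G_i\cap(G_1\cup\dots\cup G_{i-1})$ is a $(4k+1)$-cycle for each $i\geq2$, then $G$ maps to $C_{2k+1}$.
\end{corollary}

These results fall short of Conjecture~\ref{conj}. We do not know how to handle a general plane graph in which every face has length $4k+1$, and we do not claim that the distance $8k+6$ is optimal. Distance conditions of this kind are familiar from Havel's problem on $3$-coloring, solved by Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT}.

\subsection{Modular orientations}

An orientation is a \emph{modular $n$-orientation} if $d^+(v)-d^-(v)\equiv0\pmod n$ at every vertex $v$. We take $V(C_n)=\mathbb Z_n$, with $i$ adjacent to $i\pm1$. Let $G$ be a connected plane graph, and let $D$ be an orientation of its dual $G^*$. For an edge $uv$ of $G$, put $\sigma_D(u,v)=1$ if the dual edge crosses from left to right as we travel from $u$ to $v$, and put $\sigma_D(u,v)=-1$ otherwise. Up to sign, the sum of $\sigma_D$ around a face equals $d^+-d^-$ at the corresponding vertex of $G^*$. Since facial walks generate the integer cycle space, we get the following standard fact.

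\begin{proposition}\label{prop:dual}
Let $n\geq3$ be odd. Then $D$ is a modular $n$-orientation if and only if some homomorphism $\varphi$ from $G$ to $C_n$ satisfies $\varphi(v)-\varphi(u)=\sigma_D(u,v)$ for all edges $uv$. Such a $\varphi$ is unique up to adding a constant.
\end{proposition}

The methods of~\cite{Jaf,Nas} need odd cycles of length at least $4k+2$. So we assign new lengths to the edges, which repair the $(4k+1)$-cycles without adding much to any cycle. For a subgraph $Q$, let $|Q|$ be its number of edges. For a function $\ell$ on the edges, let $\ell(Q)$ be the sum of $\ell$ over $E(Q)$. Given a cycle $K$, a \emph{$K$-path} is a path with two distinct ends in $K$ that has no other vertex in $K$ and no edge in $K$.

\begin{definition}\label{def:stretch}
Let $K$ be a $(4k+1)$-cycle of a graph $G$. A \emph{stretching} of $(G,K)$ is a function $\ell\colon E(G)\to\mathbb Q_{>0}$ such that:
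\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item $\ell(e)=\frac{4k+2}{4k+1}$ for every edge $e$ of $K$;
\item $\ell(C)\ge4k+2$ for every odd cycle $C$;
\item $\ell(C)\le|C|+2$ for every cycle $C$ with at most one vertex in $K$;
\item $\ell(P)<|P|+2$ for every $K$-path $P$.
\end{enumerate}
\end{definition}

All of our results rest on the following theorem.

\begin{theorem}\label{thm:main}
Let $K$ be a $(4k+1)$-cycle of a planar graph $G$. If $(G,K)$ has a stretching, then every homomorphism from $K$ to $C_{2k+1}$ extends to $G$.
\end{theorem}

Conditions (S1) and (S2) will give a real flow in $G^*$ with capacities $\ell$. This flow may overload the true unit capacities. By (S3) and (S4), however, the overload on each relevant bond is less than $2$, whereas parity forces any actual obstruction to be at least $2$. Jafari~\cite{Jaf} used this parity argument to bound the density of $3$-flow-critical graphs. He also observed that his packing criterion tolerates a bounded number of small cuts. Our reduction by lifting edges follows Naserasr~\cite{Nas}, and prescribing the edges at one vertex is a familiar device; see~\cite{LTWZ}.

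What we add is an extension lemma with strict inequalities (Lemma~\ref{lem:extension}), and a choice of lengths that handles unboundedly many short cycles. The key point is that adding $\frac12$ to each edge at a vertex repairs \emph{all} $(4k+1)$-cycles through that vertex, yet adds at most $1$ to any cycle.

Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:applications} deduces Theorems~\ref{thm:general} and~\ref{thm:classes} from Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have parallel edges. Loops affect neither cuts nor boundaries, so we discard them whenever they arise. For $X\subseteq V(H)$, let $e(X)$ be the number of edges with both ends in $X$, and let $d(X)$ be the number with exactly one end in $X$. In a connected graph, a \emph{bond} is an edge-cut both of whose sides induce connected subgraphs.

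Fix a reference orientation of $H$. For $h\colon E(H)\to\mathbb R$, the \emph{boundary} $\partial h(v)$ is the sum of $h$ over the edges leaving $v$, minus the sum over the edges entering $v$. Reversing a reference direction negates the value on that edge. A function defined on only some edges is taken to be $0$ on the others. For a function $b$ on vertices, we write $b(X)=\sum_{v\in X}b(v)$.

\subsection{Prescribed boundaries}

For a connected graph $H$ with at least two vertices, let $\tau(H)$ be the minimum, over all partitions of $V(H)$ into $p\geq2$ parts, of the number of edges between parts divided by $p-1$. We use the following theorem of Jafari~\cite{Jaf}, in the form stated by Naserasr~\cite[Sections~3 and~4.1]{Nas}.

\begin{theorem}[\cite{Jaf,Nas}]\label{thm:jafari}
For every $\beta\colon V(H)\to\mathbb R$ with $\beta(V(H))\in\mathbb Z$, there is $h\colon E(H)\to\mathbb R$ such that $\partial h(v)\equiv\beta(v)\pmod1$ for all $v$, and $|h(e)|\le\frac1{2\tau(H)}$ for all $e$.
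\end{theorem}

\begin{corollary}\label{cor:capacity}
Let $H$ have at least two vertices, let $q>0$, and let $c\colon E(H)\to\mathbb Q_{>0}$. Suppose that for every partition of $V(H)$ into $p\ge2$ parts, the sum of $c$ over the edges between parts exceeds $\frac q2(p-1)$. If $\beta\colon V(H)\to\mathbb R$ satisfies $\beta(V(H))\equiv0\pmod q$, then there is $h$ with $\partial h\equiv\beta\pmod q$ and $|h(e)|<c(e)$ for all $e$.
\end{corollary}

\begin{proof}
Choose a positive integer $M$ with $Mc$ integral, and replace each edge $e$ by $Mc(e)$ parallel copies. The new graph has $\tau>Mq/2$. Apply Theorem~\ref{thm:jafari} to $\beta/q$, add up the values on the copies of each edge, and multiply by $q$.
\end{proof}

The next lemma is Hakimi's orientation theorem~\cite{Hak}, restricted to bonds.

\begin{lemma}\label{lem:hakimi}
Let $J$ be connected, and let $b\colon V(J)\to\mathbb Z$ satisfy $b(V(J))=0$ and $b(v)\equiv d(v)\pmod2$ for all $v$. If $|b(X)|<d(X)+2$ whenever $X$ is a side of a bond, then $J$ has an orientation with $d^+(v)-d^-(v)=b(v)$ for all $v$.
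\end{lemma}

\begin{proof}
By~\cite{Hak}, it suffices to show that $|b(X)|\le d(X)$ for every $X\subseteq V(J)$. For a side of a bond, this holds because $b(X)\equiv d(X)\pmod2$. In general, both $b$ and $d$ are additive over the components of $J[X]$, so we may assume that $J[X]$ is connected. Now the vertex set $Y$ of each component of $J-X$ is a side of a bond. Hence $|b(X)|\le\sum_Y|b(Y)|\le\sum_Yd(Y)=d(X)$.
\end{proof}

\subsection{Lifting}

Let $T\subseteq V(H)$ have even size. A set $X$ is \emph{$T$-odd} if $|X\cap T|$ is odd. For a positive even integer $q$, we call $(H,T)$ \emph{$q$-good} if all degrees in $H$ are even and $d(X)\ge q$ for every $T$-odd set $X$. \emph{Lifting} two edges $sx$ and $sy$ replaces them with an edge $xy$, which is discarded if $x=y$.

The next lemma is a version of Zhang's splitting lemma~\cite{Z02}. This form and its proof appear in~\cite[Section~4.2]{Nas}; we include the short argument for completeness.

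\begin{lemma}\label{lem:lift}
Let $(H,T)$ be $q$-good. Let $s$ be a vertex such that either $s\notin T$ and $d(s)>0$, or $s\in T$ and $d(s)>q$. Then we can lift two edges at $s$ so that the result is $q$-good.
\end{lemma}

\begin{proof}
Call $X\subseteq V(H)-s$ \emph{tight} if $X$ is $T$-odd and $d(X)=q$. All cuts have even size, so lifting $sx$ and $sy$ fails only if some tight set contains both $x$ and $y$.

Suppose that tight sets $A$ and $B$ contain a common neighbor of $s$. If $A\cap B$ is not $T$-odd, then $A\setminus B$ and $B\setminus A$ are both $T$-odd. This gives $2q=d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A)+2\ge2q+2$, a contradiction. So $A\cap B$ and $A\cup B$ are $T$-odd, and $A\cup B$ is tight by submodularity.

No tight set $X$ contains all neighbors of $s$. Otherwise, if $s\notin T$, then $X\cup\{s\}$ is $T$-odd with $d(X\cup\{s\})<q$; and if $s\in T$, then $d(X)\ge d(s)>q$.

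Now take an edge $sx$. If no tight set contains $x$, lift $sx$ with any other edge at $s$. Otherwise the union of all tight sets containing $x$ is tight, and we lift $sx$ with an edge from $s$ to a vertex outside this union.
\end{proof}

\subsection{Pairwise intersecting faces}

The following fact is also a consequence of the description of cliques in map graphs by Chen, Grigni, and Papadimitriou~\cite{CGP}. We give a direct proof.

\begin{lemma}\label{lem:faces}
Let $\mathcal F$ be a set of faces of a plane graph, each bounded by a cycle. If any two of these cycles intersect, then some set of at most two vertices meets all of them.
\end{lemma}

\begin{proof}
If $|\mathcal F|\le4$, we group the faces into at most two pairs. So assume $|\mathcal F|\ge5$. Let $I$ be the bipartite graph joining each face in $\mathcal F$ to the vertices on its boundary; note that $I$ is planar. Some vertex $a$ lies on at least three faces of $\mathcal F$, since otherwise $I$ contains a subdivision of $K_5$. Let $\mathcal A$ be the set of faces of $\mathcal F$ containing $a$, and let $\mathcal B=\mathcal F\setminus\mathcal A$. We may assume that $|\mathcal B|\ge2$. Fix $B\in\mathcal B$, and let $X$ be a minimal set of vertices of $B$ that meets every face in $\mathcal A$.

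Suppose that $X$ has three distinct vertices $x_1,x_2,x_3$. By minimality, there are faces $A_1,A_2,A_3\in\mathcal A$ such that $x_i$ is the only vertex of $X$ on $A_i$. Take $B'\in\mathcal B\setminus\{B\}$, and let $y_i$ be a vertex common to $B'$ and $A_i$. Note that $y_i\ne a$, and that $y_i\neq x_j$ when $j\ne i$. Hence the three sets $\{A_i,x_i\}$ and the three sets
\[
\{a\},\qquad\{B\},\qquad\{B'\}\cup\bigl(\{y_1,y_2,y_3\}\setminus\{x_1,x_2,x_3\}\bigr)
\]
are the branch sets of a $K_{3,3}$-minor in $I$, a contradiction. So $|X|\le2$.

Suppose that some $B'\in\mathcal B$ has no vertex in $X$. Then $\{a\}$, $\{B\}\cup X$, and $\{B'\}\cup V(B')$ are disjoint connected sets in $I$, each adjacent to every face in $\mathcal A$. Since $|\mathcal A|\ge3$, we again get a $K_{3,3}$-minor. Thus $X$ meets every face in $\mathcal F$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:classes}}\label{sec:applications}

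Here we take Theorem~\ref{thm:main} as given. Call a cycle \emph{short} if it has length $4k+1$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
If $\mathcal C_0=\emptyset$, add a short cycle $K$ to $G$ as a new component and put it in $\mathcal C_0$. By Theorem~\ref{thm:main}, it suffices to find a stretching of $(G,K)$.

Let $U_i$ be the set of vertices lying on cycles of $\mathcal C_i$. By (a), these sets are pairwise disjoint. For each $i\ge1$, choose $A_i\subseteq U_i$ of size at most $t$ meeting every cycle of $\mathcal C_i$. Let $A=V(K)\cup A_1\cup\dots\cup A_s$. Define $\ell$ on $E(K)$ by (S1). For each other edge $e$, let $a(e)$ be the number of ends of $e$ in $A$, and put
\[
\ell(e)=\begin{cases}
1+\frac12a(e)&\text{if $e$ lies on a short cycle,}\\[2pt]
1-\frac1{4k+3}+\frac12a(e)&\text{otherwise.}
\end{cases}
\]

We first check (S2). Every edge has $\ell(e)\ge\frac{4k+2}{4k+3}$, which handles odd cycles of length at least $4k+3$. Also $\ell(K)=4k+2$. Let $C\neq K$ be a short cycle. Every edge of $C$ has $\ell(e)\ge1$, so it suffices to show that the edges of $C$ outside $K$ have, in total, at least two ends in $A$. If $C\in\mathcal C_i$ with $i\ge1$, then the two edges of $C$ at a vertex of $A_i$ provide these ends. If $C\in\mathcal C_0$, start inside an edge of $C$ that is not in $K$, and follow $C$ in each direction until first reaching $V(K)$. The two arrivals provide the two ends.

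For (S3) and (S4), let $Q$ be a $K$-path or a cycle with at most one vertex in $K$. In either case $Q$ has no edge of $K$. Let $x$ be the number of edges of $Q$ that lie on no short cycle. Then
\[
\ell(Q)-|Q|=\frac12\sum_{e\in E(Q)}a(e)-\frac{x}{4k+3}.
\]
The set $V(K)$ contributes $1$ to the first term on the right if $Q$ meets $K$, and contributes $0$ otherwise. Each $A_i$ contributes $|A_i\cap V(Q)|\le t$. So, if $Q$ meets exactly $m$ of the sets $U_i$, then the first term is at most $tm$.

Suppose that $m\le1$. If $Q$ is a cycle, then $\ell(Q)-|Q|\le2$. If $Q$ is a $K$-path, then it meets only $U_0$, so $\ell(Q)-|Q|\le1$.

Suppose instead that $m\ge2$. List the vertices of $Q$ that lie in $\bigcup_iU_i$, in their order along $Q$. Either this list is cyclic, or it begins and ends in $U_0$. Hence at least $m$ pairs of consecutive entries lie in different sets $U_i$. By (a), the subpath of $Q$ between such a pair has at least $t(4k+3)$ edges. Each of these edges has an end outside $\bigcup_iU_i$, so it lies on no short cycle. Thus $x\ge mt(4k+3)$, which gives $\ell(Q)-|Q|\le0$. This proves (S3) and (S4).
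\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to prove the extension statement, since we may add a short cycle as a new component. Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum, and let $\varphi$ be a homomorphism of a short cycle $K$ that does not extend. Fix a plane embedding of $G$. Note that every subgraph of $G$ satisfies the hypotheses.

If both open regions bounded by $K$ contain a vertex or an edge, then by minimality $\varphi$ extends to each side, and hence to $G$. So $K$ bounds a face, which we take to be the outer face.

Suppose that a short cycle $K'\ne K$ has a vertex or an edge in its interior. By minimality, $\varphi$ extends to the graph formed by deleting this interior. Some edge of $K$ lies outside $K'$, so the subgraph consisting of $K'$ and its interior is also smaller than $G$. By minimality, the coloring obtained on $K'$ extends to this subgraph, a contradiction. Thus every short cycle bounds a face.

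If two short cycles both intersect a third, then their distance is at most $2k$; so by hypothesis they intersect. Hence intersection is an equivalence relation on the short cycles, and cycles in different classes are at distance at least $8k+6$. Let $\mathcal C_0$ be the class of $K$. By Lemma~\ref{lem:faces}, each other class is met by a set of at most two vertices. Now Theorem~\ref{thm:classes}, with $t=2$, extends $\varphi$ to $G$, a contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to prove Theorem~\ref{thm:main}. We first construct a real flow, and then round it.

\subsection{Extending a real flow}

The next lemma does not need planarity. It allows the prescribed values to move by an arbitrarily small amount, and in return it keeps every edge strictly below capacity. This strictness is what permits equality in (S3).

\begin{lemma}\label{lem:extension}
Let $(H,T)$ be $q$-good, and let $z\in T$ have degree exactly $q$. Let $g$ assign values in $(-1,1)$ to the edges at $z$, with $\partial g(z)\equiv q/2\pmod q$. For every $\delta>0$, there is $h\colon E(H)\to(-1,1)$ such that:
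\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\partial h(v)\equiv q/2\pmod q$ for $v\in T$, and $\partial h(v)\equiv0\pmod q$ for $v\notin T$;
\item $|h(e)-g(e)|<\delta$ for every edge $e$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+|E(H)|$. An isolated vertex is not in $T$ and can be deleted.

Suppose that Lemma~\ref{lem:lift} applies to a vertex $s$; note that $s\ne z$. Lift edges $sx$ and $sy$ as in that lemma. We cannot have $x=y=z$, since this would lower $d(z)$ below $q$. So $z$ still has degree $q$. If one of the lifted edges is incident with $z$, then the new edge inherits its value of $g$, with both edges directed away from $z$. Apply induction, and send the value of the new edge $xy$ along the path $xsy$. (If $x=y$, give both edges the value $0$.) This yields the desired $h$.

So we may assume that $V(H)=T$ and that $H$ is $q$-regular. If $|V(H)|=2$, then $h=g$ works. Otherwise, let $W=V(H)-z$. Now $|W|$ is odd, $|W|\ge3$, and
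\begin{equation}\label{eq:count}
e(W)=\tfrac12(q|W|-q)=\tfrac q2(|W|-1).
\end{equation}

\textbf{Case 1: some nonempty $S\subseteq W$ has $e(S)>\frac q2(|S|-1)$.}
Choose such a set $S$ that is minimal; clearly $|S|\ge2$. By minimality, every partition of $S$ into $p\ge2$ parts has more than $\frac q2(|S|-1)-\frac q2(|S|-p)=\frac q2(p-1)$ edges between parts. Contract $S$ to a single vertex, and put this vertex in $T$ exactly when $|S|$ is odd. The result is $q$-good, and $z$ still has degree $q$.

By induction, we get values $h'$ on all edges of $H$ outside $H[S]$. They satisfy (ii), they satisfy (i) at each vertex outside $S$, and $\partial h'(S)\equiv|S|q/2\pmod q$. For $v\in S$, let $\beta(v)=q/2-\partial h'(v)$. Then $\beta(S)\equiv0\pmod q$. Corollary~\ref{cor:capacity}, applied to $H[S]$ with $c=1$, gives the remaining values of $h$.

\textbf{Case 2: every nonempty $S\subseteq W$ has $e(S)\le\frac q2(|S|-1)$.}
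By~\eqref{eq:count}, every partition of $W$ into $p\ge2$ parts has at least $\frac q2(p-1)$ edges between parts. In particular, $H[W]$ is connected.

Suppose that equality holds for some partition. Then each part $P$ has $e(P)=\frac q2(|P|-1)$, so $d(P)=q|P|-2e(P)=q$. Each part sends an edge to another part, so it sends fewer than $q$ edges to $z$. Since $d(z)=q$, the neighbors of $z$ lie in at least two parts.

Choose a rational $\eta>0$ with $q\eta<\min\{\delta,\,1-\max_e|g(e)|\}$. Give each edge of $H[W]$ capacity $1$, and add an edge of capacity $\eta$ between every two distinct neighbors of $z$. By the previous paragraph, every partition of $W$ into $p\geq 2$ parts now has capacity greater than $\frac q2(p-1)$ between its parts. For $v\in W$, let $\beta(v)=q/2-\partial g(v)$. Since $|W|$ is odd,
\[
\beta(W)=|W|\,q/2+\partial g(z)\equiv0\pmod q.
\]
Apply Corollary~\ref{cor:capacity}, and combine the resulting values with $g$. This gives the boundary required in (i).

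Finally, we remove the added edges. Fix one edge from $z$ to each of its neighbors, and reroute the value on each added edge $xy$ along the path $xzy$, using the fixed edges. No boundary changes. As $z$ has at most $q$ neighbors, the value on each edge at $z$ changes by less than $q\eta$. By the choice of $\eta$, this value stays in $(-1,1)$ and satisfies (ii).
\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=2k+1$, let $\ell$ be a stretching of $(G,K)$, and let $\varphi$ be a homomorphism from $K$ to $C_n$. We may assume that $G$ is connected, since bridges added between components lie on no cycle and on no $K$-path. Fix a plane embedding. The two sides of $K$ can be colored separately, and $\ell$ restricts to a stretching of each. So we may assume that $K$ bounds the outer face.

We identify the edges of $G$ with those of $G^*$. Let $z$ be the vertex of $G^*$ corresponding to the outer face. Let $T$ be the set of odd-degree vertices of $G^*$; thus $z\in T$. Direct the edges at $z$ so that $\sigma(u,v)=\varphi(v)-\varphi(u)$ along $K$, as in Proposition~\ref{prop:dual}. Record these directions by a function $g_0\colon E(K)\to\{1,-1\}$. The integer $\partial g_0(z)$ is odd and divisible by $n$, so $\partial g_0(z)\equiv n\pmod{2n}$.

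Using (S4), choose $\delta>0$ such that the number $\varepsilon=2\delta(4k+1)$ satisfies
\begin{equation}\label{eq:eps}
\varepsilon<1\qquad\text{and}\qquad\ell(P)+\varepsilon<|P|+2\quad\text{for every $K$-path $P$.}
\end{equation}

\textbf{Step 1: a real flow.}
Choose a positive integer $M$ such that $M\ell(e)$ is an even integer for every edge $e$, and let $q=2nM$. Form $H$ from $G^*$ by replacing each edge $e$ with $M\ell(e)$ parallel copies. All degrees in $H$ are even.

If $X$ is $T$-odd, then an odd number of edges of $G^*$ leave $X$. In $G$ these edges form a subgraph with all degrees even and with an odd number of edges, so they contain an odd cycle. By (S2), we get $d_H(X)\ge M(4k+2)=q$. Hence $(H,T)$ is $q$-good. By (S1), we have $d_H(z)=q$.

On each copy of an edge $e\in E(K)$, let $g=g_0(e)/\ell(e)$. Then $|g|<1$ and $\partial g(z)=M\,\partial g_0(z)\equiv q/2\pmod q$. Let $h$ be given by Lemma~\ref{lem:extension}. For each edge $e$ of $G^*$, let $f(e)$ be the sum of $h$ over the copies of $e$, divided by $M$. Then
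\begin{equation}\label{eq:f}
|f(e)|<\ell(e)\ \text{ for all $e$,}\qquad\text{and}\qquad\sum_{e\in E(K)}|f(e)-g_0(e)|<\varepsilon,
\end{equation}
where the second inequality uses that $\ell<2$ on $K$. Moreover, $\partial f(v)$ is an odd multiple of $n$ when $v\in T$, and is an even multiple of $n$ otherwise. Since $n$ is odd, $\partial f(v)\equiv d_{G^*}(v)\pmod2$.

\textbf{Step 2: an orientation.}
Let $J=G^*-z$. This graph is connected, because its vertices are the faces inside the cycle $K$. For $v\in V(J)$, let
\[
b(v)=\partial f(v)-\partial g_0(v).
\]
Then $b(v)$ is an integer and $b(v)\equiv d_J(v)\pmod2$. The sum $b(V(J))$ equals $\partial g_0(z)-\partial f(z)$. By~\eqref{eq:eps} and~\eqref{eq:f}, this integer has absolute value less than $1$, so it is $0$.

Deleting $E(K)$ from $G^*$ is dual to contracting $E(K)$ in $G$. So each bond of $J$ is the edge set of a cycle of $G/E(K)$. That is, it is the edge set of either a cycle of $G$ with at most one vertex in $K$, or a $K$-path. The two sides of a bond have the same value of $|b|$, so we may examine either side.

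First suppose that the bond is a cycle $C$ with at most one vertex in $K$. Let $X$ be the set of faces inside $C$. The edges of $G^*$ leaving $X$ are exactly those of $C$, and none of them is incident with $z$. Hence $b(X)=\partial f(X)$. By~\eqref{eq:f} and (S3),
\[
|b(X)|<\ell(C)\le|C|+2=d_J(X)+2.
\]

Now suppose that the bond is a $K$-path $P$, and let $X$ be one of its sides. Here $b(X)$ is a signed sum of the values of $f$ on $P$ and the values of $f-g_0$ on the edges between $X$ and $z$. By~\eqref{eq:f} and~\eqref{eq:eps},
\[
|b(X)|<\ell(P)+\varepsilon<|P|+2=d_J(X)+2.
\]

By Lemma~\ref{lem:hakimi}, the graph $J$ has an orientation with $d^+-d^-=b$. Combine this orientation with $g_0$, and direct any loops of $G^*$ arbitrarily. At each vertex $v\ne z$, the outdegree minus the indegree is now $\partial f(v)$, and at $z$ it is $\partial g_0(z)$. All of these are multiples of $n$, so we have a modular $n$-orientation of $G^*$.

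Proposition~\ref{prop:dual} gives a homomorphism from $G$ to $C_n$ that has the same differences as $\varphi$ along $K$. After we add a suitable constant, this homomorphism extends $\varphi$.
\end{proof}

\end{document}
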